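\documentclass{amsart}

\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\hd}{\dim_{\textup{H}}}
\newcommand{\uid}{\overline{\dim}_{\,\theta}}
\newcommand{\lid}{\underline{\dim}_{\,\theta}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[The projection theorem for intermediate dimensions]{A Short Proof of the Projection Theorem for Intermediate Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burrell, Falconer and Fraser showed that the intermediate dimensions of almost all orthogonal projections of a bounded set are given by dimension profiles, defined through capacities. We give a short, self-contained proof of their theorem. First, a greedy induction on finite sets bounds covering sums by capacities, without equilibrium measures or covering theorems. Then a monotonicity property of the kernels shows that almost every projection preserves all of these capacities at once, up to logarithmic factors. As an application, one set of subspaces of full measure serves for a large class of generalised intermediate dimensions.
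\end{abstract}

\maketitle

\section{Introduction}

The study of dimension under projection goes back to Marstrand \cite{mar}, who worked in the plane, and Mattila \cite{mat75}, who treated higher dimensions. They proved that a Borel set $E\subset\R^n$ satisfies
\[
\hd \pi_V E=\min\{\hd E,m\}
\]
for almost every $m$-dimensional subspace $V$, where $\pi_V$ is the orthogonal projection onto $V$. Kaufman \cite{kau} introduced the method, now standard, of averaging an energy over $V$. For box-counting dimensions the typical value is a subtler quantity, the `dimension profile' of Falconer and Howroyd \cite{faho,how}, which Falconer \cite{fal} later expressed through capacities. See \cite{falsurvey,frasurvey} for surveys.

The intermediate dimensions of Falconer, Fraser and Kempton \cite{ffk} lie between Hausdorff and box-counting dimensions, and their projection theorem is due to Burrell, Falconer and Fraser \cite[Theorem 5.1]{bff}. The upper bound in \cite{bff} takes an equilibrium measure, splits its potential over dyadic annuli, distinguishes three ranges of radii and applies the Besicovitch covering theorem. The lower bound integrates a second, truncated, kernel over the Grassmannian and applies a mass distribution argument. That proof also calls on the box-counting theorem of \cite{fal} and on continuity of the dimensions in their parameter $\theta$. Feng \cite{feng} recast the method, again using equilibrium measures, pigeonholing of scales and a truncated kernel, and extended it to self-affine codings and to Banaji's generalised intermediate dimensions \cite{ban}. Projections for the latter are also studied by Daw and Attia \cite{daat}. Li and Xi \cite{lixi} prove a large-scale analogue, and Zang, Zhao, Zhao and Zhou \cite{zzzz} treat dimensions of measures, giving a short proof of the averaging estimate for the truncated kernel.

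In this paper the theorem of \cite{bff}, restated as Theorem \ref{main}, is proved in full with none of the tools just listed and with no other quoted result on dimensions or potentials. For the upper bound, the definition of capacity is applied only to uniform measures on finite sets. Each application yields one economical ball, which is removed before the step is repeated (Lemma \ref{greedy}). For the lower bound, the kernel $\phi$ is averaged as it stands, using that $t^m\phi(t)$ is non-decreasing (Lemma \ref{average}). Lower and upper dimensions, and all parameter values, are handled together. The price is a few extra logarithmic factors, which do not affect dimensions.

Several ideas are borrowed. The induction in Lemma \ref{greedy} is modelled on the analysis of the greedy algorithm for set cover by Johnson, Stein, Lov\'asz and Chv\'atal \cite{joh,ste,lov,chv}. The link between the kernel and the cost of covering a projected ball is already used in \cite{bff,feng,lixi}. The Cauchy--Schwarz argument of Lemma \ref{cs} and the summation over scales in Lemma \ref{preserve} adapt steps in \cite{fal,bff}.

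\section{Intermediate dimensions}

All sets whose dimensions we consider are non-empty and bounded, $|U|$ is the diameter of $U$, and balls are closed. For $F\subset\R^n$, $\theta\in(0,1]$, $0<r<1$ and $s\geq0$, let
\[
S^s_{r,\theta}(F)=\inf\Big\{\sum_i|U_i|^s : F\subset\bigcup_iU_i \text{ and } r\leq|U_i|\leq r^\theta \text{ for each } i\Big\}.
\]
The \emph{lower} and \emph{upper intermediate dimensions} of \cite{ffk} are
\begin{align*}
\lid F&=\inf\big\{s\geq0:\liminf_{r\to0}S^s_{r,\theta}(F)=0\big\},\\
\uid F&=\inf\big\{s\geq0:\limsup_{r\to0}S^s_{r,\theta}(F)=0\big\}.
\end{align*}
Only finite covers have finite sums, and the $U_i$ may be taken closed, so $F$ and its closure have the same covering sums. We need the following reformulation from \cite[Section 2]{bff}, whose proof we include.

\begin{lemma}\label{zero}
Let $F$ lie in an $m$-dimensional subspace and let $\theta\in(0,1]$. The function
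\[
f(s)=\liminf_{r\to0}\frac{\log S^s_{r,\theta}(F)}{-\log r}\qquad(s\geq0)
\]
is strictly decreasing and has a zero in $[0,m]$, namely $\lid F$. With $\limsup$ in place of $\liminf$ the same holds, and the zero is $\uid F$.
\end{lemma}

\begin{proof}
Comparing sums term by term gives
\begin{equation}\label{compare}
r^{\epsilon}S^s_{r,\theta}(F)\leq S^{s+\epsilon}_{r,\theta}(F)\leq r^{\theta\epsilon}S^s_{r,\theta}(F)\qquad(\epsilon>0).
\end{equation}
Also $S^0_{r,\theta}(F)\geq1$, and $S^m_{r,\theta}(F)$ is bounded in $r$, since $O(r^{-m})$ cubes of diameter $r$ cover $F$. So $f$ is finite, continuous and strictly decreasing, with $f(0)\geq0\geq f(m)$. Finally, $\liminf_{r\to0}S^s_{r,\theta}(F)$ is infinite if $f(s)>0$ and zero if $f(s)<0$. Upper limits are treated identically.
\end{proof}

\section{Kernels, Capacities and Profiles}

Fix integers $1\leq m\leq n$. From now on, unless stated otherwise, the parameters range over
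\begin{equation}\label{range}
0<r\leq\tfrac12,\qquad 0<\theta\leq1,\qquad 0\leq s\leq m.
\end{equation}
We write the kernel $\phi=\phi^{s,m}_{r,\theta}$ of \cite{bff} as a function of distance and in product form: $\phi(0)=1$ and, for $t>0$,
\begin{equation}\label{ker}
\phi(t)=\min\Big\{1,\frac rt\Big\}^{s}\min\Big\{1,\frac{r^\theta}{t}\Big\}^{m-s}.
\end{equation}
Thus $\phi$ is continuous and non-increasing, and it equals $1$, $(r/t)^s$ and $r^{s+\theta(m-s)}t^{-m}$ on $[0,r]$, $[r,r^\theta]$ and $[r^\theta,\infty)$ respectively. On the other hand,
\begin{equation}\label{mono}
t^m\phi(t)=\min\{t,r\}^s\min\{t,r^\theta\}^{m-s}\quad\text{is non-decreasing in } t.
\end{equation}

For compact $E\subset\R^n$, let $\M(E)$ be the set of Borel probability measures on $E$. The \emph{energy} of $\mu\in\M(E)$ and the \emph{capacity} of $E$ are given by
\[
I_\phi(\mu)=\iint\phi(|x-y|)\,d\mu(x)\,d\mu(y),\qquad \frac1{C_\phi(E)}=\inf_{\mu\in\M(E)}I_\phi(\mu).
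\]
Since $\phi(|E|)\leq I_\phi(\mu)\leq1$, the capacity is positive and finite. We write $C^{s,m}_{r,\theta}(E)$ for $C_\phi(E)$ when the parameters need to be shown. A bounded set is assigned the capacity of its closure.

Following \cite{bff}, the \emph{lower} and \emph{upper intermediate dimension profiles} $\lid^mE$ and $\uid^mE$ are the solutions $s\in[0,m]$ of
\begin{equation}\label{profile}
\liminf_{r\to0}\frac{\log C^{s,m}_{r,\theta}(E)}{-\log r}=s
\qquad\text{and}\qquad
\limsup_{r\to0}\frac{\log C^{s,m}_{r,\theta}(E)}{-\log r}=s
\end{equation}
respectively. That each equation has exactly one solution will come out of the proof of Theorem \ref{main}.

We write $A\lesssim B$ if $A\leq cB$ for a constant $c$ depending only on $n$ and $|E|$. The Grassmannian of $m$-dimensional subspaces of $\R^n$ is denoted by $G(n,m)$, and its invariant probability measure by $\gamma_{n,m}$.

\section{Capacities and Covering Sums}

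The aim of this section is to trap the covering sums of every projection between two capacities.

\begin{prop}\label{trap}
Let $E\subset\R^n$ be compact and let $\phi=\phi^{s,m}_{r,\theta}$. For every $V\in G(n,m)$,
\[
r^sC_\phi(\pi_VE)\ \leq\ S^s_{r,\theta}(\pi_VE)\ \lesssim\ |\log r|^2\,r^sC_\phi(E).
\]
\end{prop}

The two inequalities come from the next two lemmas.

\begin{lemma}\label{cs}
If $F\subset\R^n$ is compact then $r^sC_\phi(F)\leq S^s_{r,\theta}(F)$.
\end{lemma}

\begin{proof}
Let $\mu\in\M(F)$ and let $\{U_i\}$ be a finite cover of $F$ by closed sets with $r\leq|U_i|\leq r^\theta$. The sets $A_i=U_i\setminus\bigcup_{j<i}U_j$ are disjoint, and $\phi(|x-y|)\geq(r/|U_i|)^s$ for $x,y\in A_i$. By the Cauchy--Schwarz inequality,
\[
1=\Big(\sum_i\mu(A_i)\Big)^2\leq\Big(\sum_i\frac{\mu(A_i)^2}{|U_i|^s}\Big)\sum_i|U_i|^s\leq r^{-s}I_\phi(\mu)\sum_i|U_i|^s.
\]
Take infima over measures and covers.
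\end{proof}

The following lemma is the key step. In it, a ball of radius $\rho\geq0$ should be thought of as costing $1/\phi(\rho)$. Let $H_N=1+\frac12+\dots+\frac1N$, with $H_0=0$.

\begin{lemma}\label{greedy}
Let $E\subset\R^n$ be compact. Every set $X\subset E$ of $N$ points is covered by finitely many balls $B(x_i,\rho_i)$ with
\[
\sum_i\frac1{\phi(\rho_i)}\leq H_N^2\,C_\phi(E).
\]
\end{lemma}

\begin{proof}
Write $C=C_\phi(E)$. We use induction on $N$, the case $N=0$ being trivial. The uniform probability measure on $X$ has energy at least $1/C$, so there is a point $x\in X$ whose distances $t_1\leq\dots\leq t_N$ to the points of $X$ satisfy
\[
\sum_{j=1}^N\phi(t_j)\ \geq\ \frac NC\ =\ \sum_{j=1}^N\frac{N}{jH_NC}.
\]
Some term on the left is at least the corresponding term on the right. For that $j$,
\[
\frac1{\phi(t_j)}\leq CH_N\frac jN\leq CH_N(H_N-H_{N-j}).
\]
The ball $B(x,t_j)$ leaves at most $N-j$ points of $X$ uncovered. By induction these can be covered at cost at most $CH_{N-j}^2\leq CH_NH_{N-j}$. The total cost is at most $CH_N^2$.
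\end{proof}

\begin{proof}[Proof of Proposition \ref{trap}]
The left-hand inequality is Lemma \ref{cs} with $F=\pi_VE$. For the other, apply Lemma \ref{greedy} to a maximal $r$-separated subset $X$ of $E$. This has $N\lesssim r^{-n}$ points, so $H_N\lesssim|\log r|$. Since $\phi=1$ on $[0,r]$, we may assume that every $\rho_i\geq r$, and then the balls $B(x_i,2\rho_i)$ cover $E$.

Put $\delta_i=\min\{\rho_i,r^\theta\}\in[r,r^\theta]$. The projection of $B(x_i,2\rho_i)$ lies in a cube in $V$ of side $4\rho_i$, so it is covered by at most $(5\sqrt m\,\rho_i/\delta_i)^m$ cubes in $V$ of diameter $\delta_i$. By \eqref{mono} we have $\rho_i^m\phi(\rho_i)=r^s\delta_i^{m-s}$. Hence
\[
S^s_{r,\theta}(\pi_VE)\lesssim\sum_i\Big(\frac{\rho_i}{\delta_i}\Big)^m\delta_i^s=r^s\sum_i\frac1{\phi(\rho_i)}\lesssim|\log r|^2\,r^sC_\phi(E).\qedhere
\]
\end{proof}

\section{Dimensions of Projections}

We now come to the projection theorem.

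\begin{theorem}[Burrell, Falconer and Fraser]\label{main}
Let $E\subset\R^n$ be non-empty and bounded, and let $1\leq m\leq n$. The profiles \eqref{profile} are well defined, and the inequalities
\[
\lid\pi_VE\leq\lid^mE,\qquad\uid\pi_VE\leq\uid^mE
\]
hold for every $V\in G(n,m)$ and every $\theta\in(0,1]$. There is a set $\G\subset G(n,m)$ of full $\gamma_{n,m}$-measure such that both are equalities for every $V\in\G$ and every $\theta\in(0,1]$.
\end{theorem}

In view of Proposition \ref{trap}, what remains is to show that $C_\phi(\pi_VE)$ is typically not much smaller than $C_\phi(E)$. We first average the kernel.

\begin{lemma}\label{average}
If $z\in\R^n$ and $|z|\leq|E|$, then
\[
\int\phi(|\pi_Vz|)\,d\gamma_{n,m}(V)\lesssim|\log r|\,\phi(|z|).
\]
\end{lemma}

\begin{proof}
We may assume that $z\neq0$. We begin with the standard slab estimate (compare \cite[Lemma 3.11]{matbook}). For $u>0$, the number $p(u)=\gamma_{n,m}\{V:|\pi_Vw|\leq u|w|\}$ is the same for all $w\neq0$, by rotation invariance. Integrating over $w$ in the unit ball $B$ and using Fubini's theorem,
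\[
p(u)\,\mathcal L^n(B)\leq\int\mathcal L^n\{w\in B:|\pi_Vw|\leq u\}\,d\gamma_{n,m}(V)\leq2^nu^m,
\]
where $\mathcal L^n$ is Lebesgue measure.

Now let $q(V)=\phi(|\pi_Vz|)/\phi(|z|)$. By \eqref{mono}, $q(V)|\pi_Vz|^m\leq|z|^m$, so
\[
\gamma_{n,m}\{V:q(V)\geq\lambda\}\leq p(\lambda^{-1/m})\lesssim1/\lambda\qquad(\lambda>0).
\]
By \eqref{ker}, $q\leq1/\phi(|z|)\leq Q$, where $Q=(\max\{1,|E|\}/r)^m$. Therefore
\[
\int q\,d\gamma_{n,m}\lesssim1+\int_1^Q\frac{d\lambda}\lambda\lesssim|\log r|.\qedhere
\]
\end{proof}

Up to bounded factors there are only $O(k^2)$ kernels with $r$ near $2^{-k}$. This lets us control all of the capacities on a single set of subspaces.

\begin{lemma}\label{preserve}
Let $E\subset\R^n$ be compact. For $\gamma_{n,m}$-almost every $V$ there is $M_V<\infty$ such that, for all $r,\theta,s$ as in \eqref{range},
\[
C^{s,m}_{r,\theta}(E)\leq M_V|\log r|^5\,C^{s,m}_{r,\theta}(\pi_VE).
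\]
\end{lemma}

\begin{proof}
For $k\geq1$, let $\Lambda_k$ consist of the kernels with $r=2^{-k}$ for which $\theta$ and $s$ are multiples of $1/k$. There are at most $k(mk+1)$ of them. For each $\phi\in\Lambda_k$ choose $\mu_\phi\in\M(E)$ with $I_\phi(\mu_\phi)\leq2/C_\phi(E)$, and set
\[
J_\phi(V)=C_\phi(E)\iint\phi(|\pi_V(x-y)|)\,d\mu_\phi(x)\,d\mu_\phi(y).
\]
The double integral is the energy of the image of $\mu_\phi$ under $\pi_V$, so $J_\phi(V)\geq C_\phi(E)/C_\phi(\pi_VE)$. By Lemma \ref{average} and Fubini's theorem, $\int J_\phi\,d\gamma_{n,m}\lesssim k$. Thus
\[
\int\sum_{k=1}^\infty k^{-5}\sum_{\phi\in\Lambda_k}J_\phi(V)\,d\gamma_{n,m}(V)\lesssim\sum_{k=1}^\infty k^{-2}<\infty.
\]
The integrand is finite for almost every $V$, and for such $V$ the required inequality holds for all kernels in $\bigcup_k\Lambda_k$.

Given any other kernel $\phi=\phi^{s,m}_{r,\theta}$, take the integers $1\leq j\leq k$ with $2^{-k}\leq r<2^{1-k}$ and $2^{-j}\leq r^\theta<2^{1-j}$. Replacing $r$ and $r^\theta$ in \eqref{ker} by $2^{-k}$ and $2^{-j}$ multiplies $\phi(t)$ by a factor in $[2^{-m},1]$. The ratio of the second minimum to the first then lies in $[1,2^k]$, so rounding $s$ down to a multiple of $1/k$ multiplies it by a further factor in $[1,2]$. The result is a kernel $\phi'\in\Lambda_k$ with $2^{-m}\phi\leq\phi'\leq2\phi$. Hence
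\[
\frac{C_\phi(E)}{C_\phi(\pi_VE)}\leq2^{m+1}\frac{C_{\phi'}(E)}{C_{\phi'}(\pi_VE)}.
\]
Since $k\lesssim|\log r|$, the inequality extends to $\phi$ on enlarging $M_V$ by a constant factor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Covering sums and capacities are unchanged by taking closures, and $\pi_V\overline E=\overline{\pi_VE}$, so we may assume that $E$ is compact. Let $\G$ be the set of full measure given by Lemma \ref{preserve}. That lemma and Proposition \ref{trap} show that, for all $r,\theta,s$ as in \eqref{range},
\begin{equation}\label{both}
M_V^{-1}|\log r|^{-5}\ \leq\ \frac{S^s_{r,\theta}(\pi_VE)}{r^sC^{s,m}_{r,\theta}(E)}\ \lesssim\ |\log r|^2,
\end{equation}
where the left-hand inequality holds for $V\in\G$ and the right-hand one for all $V$.

Let $\theta\in(0,1]$, and for $s\in[0,m]$ put
\[
f_V(s)=\liminf_{r\to0}\frac{\log S^s_{r,\theta}(\pi_VE)}{-\log r},\qquad
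g(s)=\liminf_{r\to0}\frac{\log C^{s,m}_{r,\theta}(E)}{-\log r}-s.
\]
By \eqref{both}, $f_V\leq g$ for all $V$, and $f_V=g$ for $V\in\G$. As $\G$ is non-empty, Lemma \ref{zero} shows that $g$ has exactly one zero in $[0,m]$. So $\lid^mE$ is well defined, and it equals $\lid\pi_VE$ for every $V\in\G$. For arbitrary $V$ we have $f_V(\lid^mE)\leq0$, and Lemma \ref{zero} gives $\lid\pi_VE\leq\lid^mE$. Replacing each $\liminf$ by $\limsup$ proves the statements for upper dimensions, with the same set $\G$.
\end{proof}

\section{Observations and an application}

When $m=n$ the Grassmannian is a single point, and Theorem \ref{main} reads $\lid E=\lid^nE$ and $\uid E=\uid^nE$. This is the description of intermediate dimensions by capacities in \cite[Theorem 4.1]{bff}. When $\theta=1$ we recover the projection theorem for box-counting dimensions in the form given in \cite{fal}.

Because \eqref{both} is uniform in $\theta$, we may also let $\theta$ vary with the scale. Let $\Phi$ be a function with $0<\Phi(R)\leq R$ for small $R>0$. The dimensions $\underline{\dim}_{\,\Phi}$ and $\overline{\dim}_{\,\Phi}$ of \cite{ban} are defined like $\lid$ and $\uid$, but with covering sets of diameters in $[\Phi(R),R]$ and with $R\to0$. Feng \cite{feng} proved a projection theorem for each admissible $\Phi$ such that
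\begin{equation}\label{fengcond}
\lim_{R\to0}R^\epsilon\log\Phi(R)=0\qquad\text{for all }\epsilon>0.
\end{equation}
The set $\G$ constructed above works for all such $\Phi$ simultaneously.

\begin{cor}
Let $E\subset\R^n$ be non-empty and bounded. For every $W\in\G$ and every $\Phi$ satisfying \eqref{fengcond},
\[
\underline{\dim}_{\,\Phi}\,\pi_WE=\max_{V\in G(n,m)}\underline{\dim}_{\,\Phi}\,\pi_VE,
\]
and likewise for $\overline{\dim}_{\,\Phi}$.
\end{cor}

\begin{proof}
For small $R$, put $r=\Phi(R)$ and choose $\theta\in(0,1]$ with $r^\theta=R$. If $V\in G(n,m)$, $0\leq s\leq m$ and $\epsilon>0$, then \eqref{compare} and \eqref{both} give
\[
S^{s+\epsilon}_{r,\theta}(\pi_VE)\lesssim M_W\,R^\epsilon|\log\Phi(R)|^7\,S^s_{r,\theta}(\pi_WE).
\]
The coefficient on the right tends to $0$ by \eqref{fengcond}. So each dimension of $\pi_VE$ is at most the corresponding dimension of $\pi_WE$, provided that the latter is less than $m$. Otherwise there is nothing to prove, since covering by cubes of diameter $R$ shows that all of these dimensions are at most $m$.
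\end{proof}

\end{document}
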